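\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\T{\mathbb{T}^d}
\newcommand\A{\mathcal{A}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\nn{\mathbf{n}}
\newcommand\tO{\widetilde{O}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{On the free boundary of first order mean field games with hard congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the saturated region in first order mean field games, and in dynamic optimal transport, with a potential $V$ and the {\it hard} congestion constraint $\rho\leqslant 1$, in any dimension $d\geqslant2$. Assume that the equilibrium is a connected, nondegenerate sublevel set of $V$. We show that, for arbitrary initial and final densities, every minimizer is the indicator function of a smooth moving domain outside two time layers whose length does not depend on the horizon. It is then a classical solution of the free boundary Euler equations, exponentially close to the equilibrium in every $\mathcal C^j$ norm. This follows from a regularity theorem for data supported near a calibrated classical solution. The proof combines partial balayage with a Nash--Moser scheme driven by minimality.
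\end{abstract}

\noindent\textbf{MS Classification:} 35R35, 49N80, 49Q22, 35Q31.

\section{Introduction}

Congestion in a large population can be modelled by a cost which increases with the density ({\it soft} congestion), or by an upper bound on the density ({\it hard} congestion). The second choice was made in \cite{MRS} for crowd motion, in \cite{BJO} for optimal transport, and in \cite{S1,CMS} for mean field games. In the variational model of \cite{CMS}, with a quadratic Hamiltonian and a potential $V$, the density $\rho$ and the velocity $v$ of the agents solve
\begin{equation}\label{pb}
\min\left\{\int_0^T\!\!\int_{\T}\Big(\frac12|v|^2+V\Big)\rho\,dx\,dt\ :\ \partial_t\rho+\dive(\rho v)=0,\ \ 0\leqslant\rho\leqslant1\right\}.
\end{equation}
The initial density is given, and the final one is either prescribed or penalized. Formally $v=\nabla\phi$, where $-\phi$ is the value function, and
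\begin{equation}\label{mfg}
\left\{\begin{array}{l}
\partial_t\phi+\frac12|\nabla\phi|^2=V+p,\\[1mm]
\partial_t\rho+\dive(\rho\nabla\phi)=0,\\[1mm]
p\geqslant0,\quad\rho\leqslant1,\quad p(1-\rho)=0.
\end{array}\right.
\end{equation}
The pressure $p$ is the price paid for crossing the saturated region.

The regularity theory of \eqref{mfg} has mostly concerned this pressure. Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS}, adapting ideas of Brenier \cite{B}, proved that $p\in L^2_{loc}((0,T),BV)$. Lavenant and Santambrogio \cite{LS2} obtained $H^1$ and $L^\infty$ bounds from the inequality $\Delta(p+V)\geqslant0$ on $\{p>0\}$. These results do not say whether $\rho$ takes values strictly between $0$ and $1$, nor whether $\{\rho=1\}$ has a regular boundary. To our knowledge, both questions were open for $d\geqslant2$, even close to an equilibrium. For soft congestion, the free boundary was analysed in dimension one by Cardaliaguet, Munoz and Porretta \cite{CMP}, see also \cite{Mu}. For the long time behaviour without density constraint, we refer to \cite{CG,MM}.

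These questions also arise in fluid mechanics. If $\rho_t=\one_{\Omega_t}$, then \eqref{mfg} is the Euler system for a potential flow with a free boundary and physical pressure $-p$. This is the Rayleigh--Taylor unstable regime, where the Cauchy problem is ill-posed \cite{E}. Problem \eqref{pb} is the convex relaxation of the least action principle for this fluid, and it allows mixtures of fluid and vacuum. For $V=0$ in $\mathbb R^d$, Liu, Pego and Slep\v{c}ev \cite{LPS} proved that the minimizer between two shapes is a true mixture, unless the motion is piecewise rigid. A related relaxed principle for Rayleigh--Taylor mixing is studied in \cite{GHK}.

We show that a confining potential has the opposite effect. Whatever the data, the mixture disappears after a {\it finite} time, and the minimizer becomes a single drop with a $\mathcal C^\infty$ boundary (Theorem \ref{thm:long}). If the data are supported close enough to a calibrated classical solution, this happens after an arbitrarily short time (Theorem \ref{thm:flat}).

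There are two difficulties. First, energy estimates cannot exclude a small amount of mass travelling far from the drop. We exclude it by an argument on single trajectories, which needs a pointwise upper bound for the price. This bound comes from partial balayage, used in the spirit of the flow interchange technique \cite{MMS,LS1}. Second, there is no interface to start from. We therefore construct smooth approximate solutions whose distance to the minimizer decreases at each step. As in the harmonic approximation of Goldman and Otto \cite{GO}, the gain comes from a competitor. However, we do not rescale: the steps form a Nash--Moser iteration on shrinking time intervals.

The main results are stated in section \ref{sec:main}. In section \ref{sec:price}, the constraint is replaced by an exact penalization. Section \ref{sec:approx} compares a minimizer with an approximate solution and locates its support. The iteration is carried out in section \ref{sec:flat}, and large horizons are treated in section \ref{sec:long}.

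\section{Preliminaries and main results}\label{sec:main}

We work on $\T=\mathbb R^d/\mathbb Z^d$, $d\geqslant2$, with a fixed mass $M\in(0,1)$. For $I=[a,b]$ we set $I_\delta=[a+\delta,b-\delta]$. The $\mathcal C^j$ norm in all the variables is denoted by $\|\cdot\|_j$. The uniform probability density on the ball $B_\ell\subset\mathbb R^d$, periodized, is denoted by $\beta_\ell$.

\subsection{Paths in the Wasserstein space}

Let $\M$ be the set of nonnegative measures of mass $M$ on $\T$, with the Wasserstein distance $W_2$. Let $\K\subset\M$ be the closed subset of densities bounded by $1$. A {\it path} on $I$ is a pair $(\mu,\tilde v)$, where $\mu:I\to\M$ is continuous, $\tilde v\in L^2(\mu_t\,dt)$ and $\partial_t\mu+\dive(\mu\tilde v)=0$. Its action
$$\A(\mu,\tilde v):=\int_I\int_{\T}\Big(\frac12|\tilde v|^2+V\Big)d\mu_t\,dt$$
is convex in $(\mu,\mu\tilde v)$. We use the following classical facts \cite{AGS,CMcS,S2}.
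\begin{itemize}
\item[(W1)] The metric speed of a path is at most $\|\tilde v_t\|_{L^2(\mu_t)}$. Every absolutely continuous curve with square integrable speed has a velocity for which equality holds.
\item[(W2)] For each path there is a measure $Q$ on $H^1(I,\T)$ with time marginals $\mu_t$, concentrated on solutions of $\dot\gamma=\tilde v(t,\gamma)$.
\item[(W3)] If $\mu,\nu\in\K$, there are semiconcave $f,g$ with $f(x)+g(y)\leqslant\frac12\dist(x,y)^2$ and $\frac12W_2^2(\mu,\nu)=\int f\mu+\int g\nu$. The absolutely continuous part $D^2f$ of the Hessian satisfies, $\mu$-a.e.,
$$Id-D^2f\geqslant0,\qquad\mu(x)=\nu(x-\nabla f(x))\det(Id-D^2f(x)),$$
and symmetrically for $g$. The geodesic from $\mu$ to $\nu$ stays in $\K$.
\end{itemize}

\subsection{Assumptions and main results}

The potential $V=V(t,x)$ is always of class $\mathcal C^\infty$.

\begin{de}
A \emph{minimizer} on $I=[a,b]$ is a path $(\rho,v)$ with values in $\K$ which minimizes $\A$ among the paths with values in $\K$ joining $\rho_a$ to $\rho_b$.
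\end{de}

By (W3) and the direct method, any two elements of $\K$ are joined by a minimizer. Restrictions of minimizers are minimizers. Solutions of \eqref{pb} with a terminal cost are minimizers as well, so our results cover both the game and the planning problem.

\begin{de}
A \emph{classical drop} on $I$ consists of connected open sets $\Omega_t$ of volume $M$, with smooth boundaries $\Gamma_t$ depending smoothly on $t\in I$, and of functions $\phi,p$ of class $\mathcal C^\infty$ on $\{(t,x):x\in\overline{\Omega_t}\}$, such that
\begin{equation}\label{drop}
\left\{\begin{array}{ll}
\Delta\phi=0,\quad\partial_t\phi+\frac12|\nabla\phi|^2=V+p,\quad p>0&\text{in }\Omega_t,\\[1mm]
p=0,\quad\nabla p\neq0&\text{on }\Gamma_t,
\end{array}\right.
\end{equation}
and $\Gamma_t$ moves with normal velocity $\nabla\phi\cdot\nn$, where $\nn$ is the outer normal.

The drop is \emph{calibrated} if $\phi$ has a smooth extension to $I\times\T$ with $\partial_t\phi+\frac12|\nabla\phi|^2<V$ outside $\overline{\Omega_t}$. We say that a path \emph{is} a classical drop if $\rho_t=\one_{\Omega_t}$ for all $t\in I$ and $v=\nabla\phi$, $\rho$-a.e.
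\end{de}

We prove the following two theorems.

\begin{thm}\label{thm:long}
Let $V\in\mathcal C^\infty(\T)$. Assume that, after adding a constant to $V$,
\begin{equation}\label{assV}
\Omega^*:=\{V<0\}\text{ is connected},\qquad|\Omega^*|=M,\qquad\nabla V\neq0\text{ on }\{V=0\}.
\end{equation}
There are positive constants $T_0$, $\omega$ and $C_j$, depending only on $V$, such that every minimizer on $[0,T]$, $T>2T_0$, is a classical drop on $[T_0,T-T_0]$. On this interval $\Gamma_t=\{x+\eta(t,x)\nn(x):x\in\partial\Omega^*\}$ and, for all $j\geqslant0$,
\begin{equation}\label{turnpike}
\sup_{\partial\Omega^*}|D^j_{t,x}\eta(t,\cdot)|+\sup_{\Omega_t}|D^j_{t,x}v(t,\cdot)|\leqslant C_j\,e^{-\omega\min(t,T-t)}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:flat}
Let $(\Omega^*_t,\phi^*,p^*)$ be a calibrated classical drop on a compact interval $I^*$, and let $0<\delta_*<|I^*|/2$. There exists $\lambda>0$ with the following property. If a minimizer $(\rho,v)$ on $I^*$ satisfies
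$$\supp\rho_t\subset\{x:\dist(x,\Omega_t^*)\leqslant\lambda\}\qquad\text{at the two endpoints $t$ of $I^*$},$$
then it is a classical drop on $I^*_{\delta_*}$. Its boundary is a normal graph over $\partial\Omega_t^*$. All derivatives of this graph, of $v$ and of $p$ are bounded independently of the minimizer.
\end{thm}

\begin{rem}~
\begin{itemize}
\item In both theorems the initial and final densities are only measurable, and need not be indicator functions. No convexity is required of $V$ or of the drop.
\item Under \eqref{assV}, the equilibrium $(\Omega^*,0,-V)$ is calibrated on every interval. Any classical drop is calibrated on short intervals. Indeed, extend $p$ by a negative function, extend $\phi$ at one time, and solve the Hamilton--Jacobi equation by characteristics.
\item We make no claim about the structure of minimizers in the initial and final layers, or about uniqueness.
\end{itemize}
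\end{rem}

\section{Penalization of the constraint}\label{sec:price}

In this section $(\rho,v)$ is a minimizer on $I=[a,b]$ and $\Lambda:=1+\sup|\Delta V|$. To make a competitor admissible, we apply partial balayage to it, see \cite{GR}. This operation is the limit of the porous medium flow for large exponents \cite{CF}, and that flow contracts $W_2$ \cite{O}. We check the contraction directly, by the Jacobian argument used in \cite{DM}.

\begin{lem}\label{lem:bal}
There is a $1$-Lipschitz map $B:\M\to\K$, equal to the identity on $\K$, with the following property. If $0\leqslant w\in L^1(\T)$ and $\mu+\Delta w\leqslant1$, then for all $t$,
\begin{equation}\label{balV}
\int V(t,\cdot)\,dB\mu\leqslant\int V(t,\cdot)\,d\mu+\Lambda\int w.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\mu\in L^\infty$. Since $M<1$, the functional $\int\frac12|\nabla w|^2+(1-\mu)w$ has a unique minimizer $w_\mu$ among nonnegative functions. By the theory of the obstacle problem \cite{KS}, $w_\mu\in W^{2,s}$ for all $s<\infty$, and $B\mu:=\mu+\Delta w_\mu\leqslant1$. Moreover $B\mu=1$ on $\{w_\mu>0\}$ and $B\mu=\mu$ a.e. elsewhere. Hence $B\mu\in\K$. If $\mu\in\K$, then $w_\mu=0$.

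Let $f,g$ be given by (W3) for the pair $(B\mu,B\nu)$. On $\{w_\mu>0\}$ we have $\det(Id-D^2f)\geqslant1$ a.e., so $\operatorname{tr}D^2f\leqslant0$ by the arithmetic-geometric inequality. The singular part of $\Delta f$ is nonpositive. Therefore $\int f(B\mu-\mu)=\int w_\mu\,d(\Delta f)\leqslant0$, and similarly for $g$. This gives
$$\tfrac12W_2^2(B\mu,B\nu)\leqslant\int f\mu+\int g\nu\leqslant\tfrac12W_2^2(\mu,\nu),$$
and $B$ extends to $\M$ by continuity.

By mollification, it is enough to prove \eqref{balV} for smooth $\mu$ and $w$. Then $w_\mu-w$ is subharmonic on the open set $\{w_\mu>0\}\neq\T$ and nonpositive outside. Thus $w_\mu\leqslant w$, and $\int V(B\mu-\mu)=\int w_\mu\Delta V\leqslant\Lambda\int w$.
\end{proof}

Set $c_d:=1/(2d+4)$. We call a positive function $P\in\mathcal C(I\times\T)$ a {\it price bound} if, for some $\ell>0$,
\begin{equation}\label{price}
P_t\geqslant\Lambda c_d\ell^2+\beta_\ell*(\rho_tP_t)\qquad\text{on }\T,\text{ for all }t\in I.
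\end{equation}
For large $\ell$ we have $\beta_\ell*\rho_t\leqslant(1+M)/2<1$. Hence a large constant, depending only on $d$, $M$ and $\Lambda$, is a price bound. The next statement is a primal counterpart of the inequality for $\Delta p$ in \cite{LS2}.

\begin{prop}\label{prop:pen}
Let $P$ be a price bound. For every path $(\mu,\tilde v)$ in $\M$ from $\rho_a$ to $\rho_b$,
$$\A(\rho,v)\leqslant\A(\mu,\tilde v)+\int_I\int_{\T}P_t\,d(\mu_t-1)_+\,dt.$$
\end{prop}

\begin{proof}
Subtracting from the Newtonian kernel its average on balls of radius $\ell$, and periodizing, we get $G_\ell\geqslant0$ with $\Delta G_\ell=\beta_\ell-\delta_0$ and $\int G_\ell=c_d\ell^2$. Fix $t$ and define
$$\nu_0=(\mu_t-1)_+,\qquad\nu_{k+1}=\rho_t\,(\beta_\ell*\nu_k),\qquad w=\sum_{k\geqslant0}G_\ell*\nu_k.$$
By \eqref{price}, $\Lambda c_d\ell^2\nu_k(\T)\leqslant\int P_t\,d\nu_k-\int P_t\,d\nu_{k+1}$. Summing over $k$, we obtain $\Lambda\int w\leqslant\int P_t\,d\nu_0$, and also $\sum_k\beta_\ell*\nu_k\leqslant L$ for some $L$ independent of $t$. In addition,
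$$\nu_0+\Delta w=(1-\rho_t)\sum_{k\geqslant0}\beta_\ell*\nu_k\leqslant L(1-\rho_t).$$
Let $\theta=1/(1+L)$ and $\mu^\theta=(1-\theta)\rho+\theta\mu$. Then
$$\mu_t^\theta+\theta\Delta w\leqslant\rho_t+\theta(1-\rho_t)+\theta(\nu_0+\Delta w)\leqslant1.$$
The curve $t\mapsto B\mu^\theta_t$ joins $\rho_a$ to $\rho_b$ in $\K$. Minimality, Lemma \ref{lem:bal}, (W1) and convexity give
$$\A(\rho,v)\leqslant(1-\theta)\A(\rho,v)+\theta\A(\mu,\tilde v)+\theta\int_I\int P_t\,d(\mu_t-1)_+\,dt.\qedhere$$
\end{proof}

\begin{cor}\label{cor:dual}
Let $P$ be a price bound. There exist $\Phi_k\in\mathcal C^1(I\times\T)$ such that $H_k:=\partial_t\Phi_k+\frac12|\nabla\Phi_k|^2-V$ satisfies $H_k\leqslant P$ everywhere, and
$$\int_I\int_{\T}\Big(\frac12|v-\nabla\Phi_k|^2+(H_k)_-\Big)\rho\,dx\,dt\longrightarrow0.$$
\end{cor}

\begin{proof}
We use Fenchel--Rockafellar duality, as in \cite{CMS}. For $(y_0,y)\in\mathcal C(I\times\T,\mathbb R\times\mathbb R^d)$ put $H=y_0+\frac12|y|^2-V$. Let $\mathcal F=\iint H_+$ if $H\leqslant P$, and $\mathcal F=+\infty$ otherwise. Let $\mathcal G=-\iint(y_0+y\cdot v)\rho$ if $(y_0,y)=(\partial_t\Phi,\nabla\Phi)$ for some $\Phi\in\mathcal C^1$, and $\mathcal G=+\infty$ otherwise. Both are convex, and $\mathcal F$ is continuous at the point given by $\Phi=-Ct$, $C$ large. Hence
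$$\inf(\mathcal F+\mathcal G)=-\min_{(\mu,m)}\big(\mathcal F^*(\mu,m)+\mathcal G^*(-\mu,-m)\big).$$
The term $\mathcal G^*$ vanishes if $(\mu,m)$ solves the continuity equation from $\rho_a$ to $\rho_b$, and is infinite otherwise. Maximizing separately in $y$ and $H$, we see that $\mathcal F^*$ is finite only if $\mu\geqslant0$ and $m=\tilde v\mu$, in which case
$$\mathcal F^*(\mu,m)=\int\Big(\frac12|\tilde v|^2+V\Big)d\mu+\int P\,d(\mu-1)_+.$$
By Proposition \ref{prop:pen}, $\inf(\mathcal F+\mathcal G)=-\A(\rho,v)$. A minimizing sequence has the required property, because
$$\mathcal F+\mathcal G+\A(\rho,v)=\iint\Big(H_+(1-\rho)+H_-\rho+\frac12|v-\nabla\Phi|^2\rho\Big).\qedhere$$
\end{proof}

\section{Comparison with approximate drops}\label{sec:approx}

In sections \ref{sec:approx} and \ref{sec:flat} we fix a calibrated drop $(\Omega_t^*,\phi^*,p^*)$ on $I^*$, with $\phi^*$ extended to $I^*\times\T$, and a minimizer $(\rho,v)$ on $I^*$. Constants may depend on $V$ and on this drop, but never on the minimizer.

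\subsection{Approximate drops}

Let $\phi$ be smooth on $I^*\times\T$ and close to $\phi^*$. There is a unique smooth function $c(t)$ such that, with
$$q:=V-\partial_t\phi-\tfrac12|\nabla\phi|^2-c(t),\qquad\Omega_t:=\{q(t,\cdot)<0\},\qquad\Gamma_t:=\partial\Omega_t,$$
we have $|\Omega_t|=M$. The hypersurface $\Gamma_t$ is a normal graph over $\partial\Omega_t^*$. We equip it with the measure $\sigma_t:=|\nabla q|^{-1}\mathcal H^{d-1}$.

Fix $t_*\in I^*$ and $O:=\Omega^*_{t_*}$. Composing the flow of $\nabla\phi^*$ with the normal displacement, cut off in a fixed collar, gives diffeomorphisms $Z_t$ of $\T$ with $Z_t(O)=\Omega_t$. Functions on $\Omega_t$ are extended to $\T$ by means of $Z_t$ and of Seeley's extension operator for $O$, which is bounded on $L^2$, $H^1$ and every $\mathcal C^j$.

The error in the continuity equation is measured by the solution $\chi$ of
$$\Delta\chi=\Delta\phi\ \text{ in }\Omega_t,\qquad\nabla\chi\cdot\nabla q=\partial_tq+\nabla\phi\cdot\nabla q\ \text{ on }\Gamma_t,\qquad\int_{\Omega_t}\chi=0.$$
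This Neumann problem is solvable because $\Omega_t$ is connected and has constant volume. We extend $\chi$ to $\T$, set
$$u:=\nabla\phi-\nabla\chi,\qquad D:=\partial_t+u\cdot\nabla,$$
and denote by $X_{t,t'}$ the flow of $u$ from time $t$ to time $t'$. Then $\dive u=0$ in $\Omega_t$ and $Dq=0$ on $\Gamma_t$, so $(\one_{\Omega_t},u)$ is a path. For $\phi=\phi^*$ we have $c=0$ and $\chi=0$.

These objects are obtained by composition, inversion, and the solution of ordinary differential and elliptic equations. They obey the usual tame estimates \cite[Part II]{H}: there are an integer $n_0$ and $\alpha_0>0$ such that, if $\|\phi-\phi^*\|_{n_0}\leqslant\alpha_0$, then
\begin{equation}\label{tame}
\|f\|_j\leqslant C_j(1+\|\phi\|_{j+n_0-4})\qquad\text{for all }j\text{ and }f\in\{c,q,Z,Z^{-1},\chi,u,X\}.
\end{equation}
From now on every potential $\phi$ lies in this neighbourhood, and constants are uniform in it. In particular the geometry is bounded in $\mathcal C^4$. If $z$ is the signed distance to $\Gamma_t$, positive outside $\Omega_t$, then
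\begin{equation}\label{geom}
C^{-1}|z|\leqslant|q|\leqslant C|z|,\qquad|Dq|\leqslant C|q|,\qquad|\dive u|\leqslant Cq_+.
\end{equation}
The projection $\pi$ on $\Gamma_t$ provides normal coordinates in a collar $\{|z|\leqslant r_0\}$, with $r_0\leqslant1$ fixed.

Define the potential excess and the total excess by
$$U_t(\mu):=\int q\,d(\mu-\one_{\Omega_t}),\qquad E_\phi(I):=\int_I\Big(\frac12\int|v-\nabla\phi|^2\rho_t+U_t(\rho_t)\Big)dt.$$
For $\mu\in\K$ we have $U_t(\mu)=\int|q||\mu-\one_{\Omega_t}|$. Testing the continuity equation with $\phi$, we obtain for any path on $[a,b]$
\begin{equation}\label{calib}
\A(\mu,\tilde v)=\int_a^b\Big(\frac12\int|\tilde v-\nabla\phi|^2d\mu_t+U_t(\mu_t)\Big)dt+\Big[\int\phi\,d\mu_t\Big]_a^b+\int_a^b\Big(Mc+\int_{\Omega_t}q\Big)dt.
\end{equation}
The last two terms are the same for all paths with given endpoints.

\subsection{Energy estimates}

In the first lemma the time is fixed and omitted.

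\begin{lem}\label{lem:W}
Let $\mu\in\K$, $U=U(\mu)$ and $0<r\leqslant r_0$. Define $g$ on $\Gamma$ by $g\,\sigma=\pi_\#\big((\mu-\one_\Omega)\one_{\{|z|<r\}}\big)$. Then
\begin{equation}\label{column}
\|g\|_{L^2(\sigma)}^2\leqslant CU,\qquad\Big|\int\zeta(\mu-\one_\Omega)-\int_\Gamma\zeta g\,d\sigma\Big|\leqslant Cr^{-1}U\|\zeta\|_1\quad\text{for }\zeta\in\mathcal C^1(\T),
\end{equation}
and
\begin{equation}\label{West}
W_2^2(\mu,\one_\Omega)\leqslant C\Big(\|\beta_r*(\mu-\one_\Omega)\|_{H^{-1}(\T)}^2+rU+r^{-d-2}U^{1+1/d}+\mu(\{z\geqslant r\})\Big).
\end{equation}
In particular, $W_2^2(\mu,\one_\Omega)\leqslant CU$.
\end{lem}

\begin{proof}
Define $\hat g\geqslant|g|$ in the same way from $|\mu-\one_\Omega|$. If $0\leqslant f\leqslant1$, then $(\int_0^rf)^2\leqslant2\int_0^rzf(z)\,dz$. Applied on each normal segment, this gives $\|\hat g\|_{L^2}^2\leqslant CU$. The second part of \eqref{column} follows from $|\zeta-\zeta\circ\pi|\leqslant C|z|\|\zeta\|_1$ and $\int_{\{|z|\geqslant r\}}|\mu-\one_\Omega|\leqslant CU/r$.

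Let $\hat\mu$ be obtained from $\mu$ by projecting on $\Gamma$ the mass in $\{0<z<r\}$, and by spreading uniformly over $\Omega$ the mass in $\{z\geqslant r\}$. Then
$$W_2^2(\mu,\hat\mu)\leqslant C\big(rU+\mu(\{z\geqslant r\})\big).$$
Next we use the inequality of Peyre \cite{P},
$$W_2(\hat\mu,\one_\Omega)\leqslant2\sup\Big\{\int\zeta\,d(\hat\mu-\one_\Omega)\ :\ \|\nabla\zeta\|_{L^2(\Omega)}\leqslant1,\ \int_\Omega\zeta=0\Big\}.$$
It follows from (W1) applied to $(1-s)\one_\Omega+s\hat\mu$, with the constant flux given by the Neumann problem in $\Omega$. Extend such a $\zeta$ to $\T$ with $\|\zeta\|_{H^1}\leqslant C$. We have
$$\int\zeta\,d(\hat\mu-\one_\Omega)=\int_\Gamma\zeta g\,d\sigma+\int_{\{-r<z<0\}}(\zeta\circ\pi-\zeta)(1-\mu)-\int_{\{z\leqslant-r\}}\zeta(1-\mu).$$
The Cauchy--Schwarz inequality, on each normal segment and then on $\Gamma$, bounds the second term by $C\sqrt r\|\hat g\|_{L^2}\leqslant C\sqrt{rU}$. The embedding $H^1\subset L^{2d/(d-1)}$ bounds the third term by $C(U/r)^{(d+1)/(2d)}$.

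For the first term, let $\zeta_r=\beta_r*\zeta$. Then $\|\zeta_r\|_1\leqslant Cr^{-d/2}$ and
$$\|\zeta-\zeta_r\|_{L^2(\Gamma)}^2\leqslant C\|\zeta-\zeta_r\|_{L^2}\|\zeta-\zeta_r\|_{H^1}\leqslant Cr.$$
By \eqref{column}, the first term is at most $C(\|\beta_r*(\mu-\one_\Omega)\|_{H^{-1}}+\sqrt{rU}+r^{-1-d/2}U)$. Since $U\leqslant C$, this proves \eqref{West}. For the last claim take $r=r_0$, and note that $\|\mu-\one_\Omega\|_{L^1}\leqslant C\|\hat g\|_{L^2}+CU\leqslant C\sqrt U$.
\end{proof}

The second estimate is an inequality of Caccioppoli type.

\begin{lem}\label{lem:cacc}
Let $[a,b]\subset I^*$ and $0<\tau\leqslant\min(1,(b-a)/2)$. Then
$$E_\phi([a,b])\leqslant C\sum_{t\in\{a,b\}}\Big(\frac1\tau W_2^2(\rho_t,\one_{\Omega_t})+\tau U_t(\rho_t)\Big)+C\int_a^b\|\nabla\chi(t)\|_\infty^2\,dt.$$
\end{lem}

\begin{proof}
Let $(\nu_\theta)_{0\leqslant\theta\leqslant1}\subset\K$ be the geodesic from $\rho_a$ to $\one_{\Omega_a}$, and let $W$ be its length. Since $q$ is bounded in $\mathcal C^2$,
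$$U_a(\nu_\theta)\leqslant U_a(\rho_a)+CW^2.$$
On $[a,a+\tau]$ set $\mu_t=(X_{a,t})_\#\nu_\theta$, with $\theta=(t-a)/\tau$. This curve joins $\rho_a$ to $\one_{\Omega_{a+\tau}}$. It has a velocity $\tilde v$ with $\int|\tilde v-u|^2d\mu_t\leqslant CW^2/\tau^2$.

By \eqref{geom}, $|q(t,X_{a,t})|\leqslant C|q(a,\cdot)|$, so $U_t(\mu_t)\leqslant CU_a(\nu_\theta)$. Also by \eqref{geom}, the Jacobian $\mathcal J$ of $X_{a,t}$ satisfies $|\mathcal J-1|\leqslant Cq_+(a,\cdot)$. Since $\nu_\theta\leqslant1$,
$$\int(\mu_t-1)_+=\int(\nu_\theta-\mathcal J)_+\leqslant\int\nu_\theta(1-\mathcal J)_+\leqslant CU_a(\nu_\theta).$$
We use the symmetric construction on $[b-\tau,b]$, and the path $(\one_{\Omega_t},u)$ in between. The result follows from \eqref{calib} and Proposition \ref{prop:pen} with the constant price bound.
\end{proof}

\subsection{Confinement of the support}

We now show that a small excess leaves no mass at all far from the drop.

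\begin{prop}\label{prop:conf}
There are constants $s_0,C_0,C>0$ with the following property. Let $I=[a,b]\subset I^*$ with $|I|\geqslant|I^*|/2$. Let $0<s\leqslant s_0$, $r>0$, $3s+\sqrt r\leqslant\delta\leqslant|I|/2$ and $0<\eps\leqslant s^{4d+10}$. Assume that
$$E_\phi(I)\leqslant\eps^2,\qquad|\nabla\chi|\leqslant\eps\ \text{ on }I\times\T,\qquad q(t,\cdot)\leqslant r\ \text{ on }\supp\rho_t\ \text{ for }t\in\{a,b\}.$$
Then, for all $t\in I_\delta$,
$$q(t,\cdot)\leqslant C_0\frac{r^{3/2}}\delta+C\Big(\frac s\delta+s^{2/3}\Big)\qquad\text{on }\supp\rho_t.$$
\end{prop}

\begin{proof}
We write $C_0$ for constants which depend only on those in \eqref{geom}, on $\|u\|_1$ and on $\|q\|_1$.

\smallskip
{\it Step 1: a small price bound.} The function $y(t)=\int q_+\rho_t$ satisfies $\int_Iy\leqslant\eps^2$ and $|y'|\leqslant Cy+C\int|v-u|\rho_t$. Hence $y\leqslant C\eps$ on $I$, and
\begin{equation}\label{outmass}
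\int_{\Omega_t}(1-\rho_t)=\int_{\T\setminus\Omega_t}\rho_t\leqslant|\{0\leqslant q\leqslant\sqrt\eps\}|+\frac{y(t)}{\sqrt\eps}\leqslant C\sqrt\eps\qquad\text{for all }t\in I.
\end{equation}
Let $\Omega^s_t=\{q(t,\cdot)<2s\|\nabla q\|_\infty\}$. Let $S_t$ solve $-\Delta S_t=1$ in $\Omega_t^s$ with zero boundary values, and extend it by zero. These domains are uniformly $\mathcal C^3$, so $S$ is uniformly Lipschitz in $x$ and continuous in $(t,x)$. Set $P=\Lambda(S+s)$. Then $P\leqslant C(s+q_-)$.

Let us check \eqref{price} with $\ell=s$. If $B_s(x)\subset\Omega^s_t$, then
$$\beta_s*(\rho_tP_t)(x)\leqslant\beta_s*P_t(x)=P_t(x)-\Lambda c_ds^2.$$
Otherwise $B_s(x)$ does not meet $\Omega_t$. Then \eqref{outmass} gives, for $s_0$ small,
$$\Lambda c_ds^2+\beta_s*(\rho_tP_t)(x)\leqslant\Lambda c_ds^2+Cs^{1-d}\sqrt\eps\leqslant\Lambda s\leqslant P_t(x).$$

\smallskip
{\it Step 2: dual functions along curves.} Take $\Phi_k,H_k$ from Corollary \ref{cor:dual}, and take $Q$ from (W2) for $(\rho,v)$. Along a subsequence, for $Q$-a.e. $\gamma$,
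$$R_k(\gamma):=\int_I\Big(\frac12|\dot\gamma-\nabla\Phi_k|^2+(H_k)_-\Big)dt\longrightarrow0.$$
Let $\xi=\Phi_k-\phi-\int^tc$. Along any $H^1$ curve $\gamma$,
$$\frac d{dt}\xi(t,\gamma)=\frac12|\dot\gamma-\nabla\phi|^2+q+H_k-\frac12|\dot\gamma-\nabla\Phi_k|^2.$$
Since $H_k\leqslant C(s+q_-)$ and $|u-\nabla\phi|\leqslant\eps$, we get, for $t_1<t_2$,
\begin{align}
\big[\xi(t,\gamma)\big]_{t_1}^{t_2}&\leqslant\int_{t_1}^{t_2}\big(|\dot\gamma-u|^2+q_++Cq_-+Cs\big)dt,\label{up}\\
\big[\xi(t,\gamma)\big]_{t_1}^{t_2}&\geqslant\int_{t_1}^{t_2}\Big(\frac14|\dot\gamma-u|^2+q-s\Big)dt-R_k(\gamma).\label{low}
\end{align}
For straight lines, \eqref{up} gives
\begin{equation}\label{holder}
\xi(t_2,x_2)-\xi(t_1,x_1)\leqslant C\Big(t_2-t_1+\frac{\dist(x_1,x_2)^2}{t_2-t_1}\Big).
\end{equation}
The bound $H_k\leqslant C$ also gives $\partial_t\xi+\frac14|\nabla\xi|^2\leqslant C$.

\smallskip
{\it Step 3: $\xi$ is almost constant on the boundary.} By \eqref{outmass}, the curves starting in $\{-s<q(a,\cdot)<0\}$ have $Q$-measure at least $s/C$. The curves with $\int_I|\dot\gamma-u|^2>s^2$ have measure at most $C\eps^2/s^2$. We may thus choose a curve $\gamma_0$ in the first set and not in the second, with $R_k(\gamma_0)\to0$. By \eqref{geom} and Gronwall's lemma, $|q(t,\gamma_0(t))|\leqslant Cs$ on $I$.

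Let $k$ be large. By \eqref{up} and \eqref{low}, after adding a constant to $\xi$,
$$|\xi(t,\gamma_0(t))|\leqslant Cs\qquad\text{on }I.$$
Then \eqref{holder} gives $|\xi|\leqslant C/s$ on $I_s\times\T$, and therefore $\int_{I_s}\int|\nabla\xi|^2\leqslant C/s$. On the other hand $\nabla\xi=(\nabla\Phi_k-v)+(v-\nabla\phi)$, so $\iint|\nabla\xi|^2\rho\leqslant C\eps^2$. Let $\bar\xi(t)$ be the mean of $\xi$ on $\Omega_t$. Writing $1=\rho+(1-\rho)$ and using \eqref{outmass} and Poincar\'e's inequality,
$$\int_{I_s}\int_{\Omega_t}|\xi-\bar\xi(t)|\leqslant C\int_{I_s}\int_{\Omega_t}|\nabla\xi|\leqslant C\eps+Cs^{-1/2}\eps^{1/4}\leqslant Cs^{d+2}.$$

Let $t\in[a+3s,b]$ and $x\in\Gamma_t$. Choose $t'\in[t-2s,t-s]$ with $\int_{\Omega_{t'}}|\xi-\bar\xi(t')|\leqslant Cs^{d+1}$. The balls of radius $Cs$ centred at $x$ and at $\gamma_0(t'-s)$ each meet $\Omega_{t'}$ in a set of volume at least $s^d$. They contain points $x_1$ and $x_0$, respectively, at which $|\xi(t',\cdot)-\bar\xi(t')|\leqslant Cs$. By \eqref{holder},
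$$\xi(t,x)\leqslant\xi(t',x_1)+Cs\leqslant\xi(t',x_0)+Cs\leqslant\xi(t'-s,\gamma_0(t'-s))+Cs\leqslant Cs.$$
Using later times in the same way, we get $\xi(t,x)\geqslant-Cs$ for $t\in[a,b-3s]$ and $x\in\Gamma_t$.

\smallskip
{\it Step 4: bounds outside the drop.} Let $0<q_0:=q(t,x)\leqslant r$. Let $\hat x$ be a nearest point to $x$ on $\Gamma_t$, and let $\tau=\min(1,\sqrt{q_0})$. The curve
$$t'\longmapsto X_{t,t'}\Big(x+\frac{|t'-t|}\tau(\hat x-x)\Big),\qquad|t'-t|\leqslant\tau,\quad t'\in I,$$
stays outside $\Omega_{t'}$ and lies on $\Gamma_{t'}$ when $|t'-t|=\tau$. Along it, $q\leqslant C_0q_0$ and $|\dot\gamma-u|\leqslant C_0q_0/\tau$. Hence \eqref{up} and Step 3 give
\begin{equation}\label{outside}
\xi(t,x)\leqslant C_0q_0^{3/2}+Cs\quad\text{if }t\geqslant a+\delta,\qquad\xi(t,x)\geqslant-C_0q_0^{3/2}-Cs\quad\text{if }t\leqslant b-\delta.
\end{equation}

\smallskip
{\it Step 5: conclusion.} For $Q$-a.e. $\gamma$, the function $f(t)=q_+(t,\gamma(t))$ satisfies $f(a),f(b)\leqslant r$, and $R_k(\gamma)\to0$. Fix such a curve. Suppose that $f>0$ on $(t_1,t_2)$, that $f(t_1),f(t_2)\leqslant r$, and that $t_1\leqslant b-\delta$ and $t_2\geqslant a+\delta$. Combining \eqref{low} with \eqref{outside} and letting $k\to\infty$,
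\begin{equation}\label{excursion}
\int_{t_1}^{t_2}\big(|\dot\gamma-u|^2+f\big)dt\leqslant C_0\big(f(t_1)^{3/2}+f(t_2)^{3/2}\big)+Cs.
\end{equation}
If $f$ has no zero in $[a,a+\delta]$, apply this with $t_1=a$ and with $t_2$ the first zero of $f$, or $t_2=b$ if there is none. In all cases, $f$ takes on $[a,a+\delta]$ a value at most
$$r_1:=\min\big\{r,\ (2C_0r^{3/2}+Cs)/\delta\big\}.$$
The same holds on $[b-\delta,b]$.

Now let $t\in I_\delta$ with $f(t)>r_1$, and let $(t_1,t_2)$ be the component of $\{f>r_1\}$ containing $t$. Then $f(t_1)=f(t_2)=r_1$. By \eqref{geom},
$$\Big|\frac d{dt}f^{3/2}\Big|\leqslant C_0\sqrt f\,\big(f+|\dot\gamma-u|\big)\leqslant C_0\big(f+|\dot\gamma-u|^2\big).$$
So \eqref{excursion} gives $f(t)^{3/2}\leqslant C_0r_1^{3/2}+Cs$. This is the required bound $\rho_t$-a.e., hence on $\supp\rho_t$.
\end{proof}

\begin{rem}\label{rem:unif}
Suppose that $V$ satisfies \eqref{assV} and $\phi=\phi^*=0$, so that $q=V$ and $u=0$. Then $C_0$ and the constants in Lemmas \ref{lem:W} and \ref{lem:cacc} do not depend on $I^*$. The constants $s_0$ and $C$ of Proposition \ref{prop:conf} depend on $I^*$ only through its length.
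\end{rem}

\section{Regularity near a classical drop}\label{sec:flat}

We choose a time period larger than $|I^*|$ and view $I^*\times\T$ as a subset of a space-time torus. We say that $\phi$ has {\it frequency} $\Theta\geqslant2$ if $\phi-\phi^*$ is a trigonometric polynomial of degree at most $\Theta$, with $\|\phi-\phi^*\|_{n_0}\leqslant\alpha_0$ on this torus. By Bernstein's inequality, the functions in \eqref{tame} then satisfy
\begin{equation}\label{freq}
\|f\|_j\leqslant C_j\Theta^{(j-4)_+}.
\end{equation}

We write $f\prec F$ if $\|f\|_j\leqslant C_jF\Theta^j$ for all $j\geqslant0$. By \eqref{freq}, this property is preserved by our changes of variables and extensions. All the intervals $J$ below have length at least $|I^*|/2$. On $J\times\T$ we have, with constants depending on $N$,
\begin{equation}\label{interp}
f\prec1,\quad\|f\|_{L^2}\leqslant CF,\quad F\geqslant\Theta^{-2N}\qquad\Longrightarrow\qquad f\prec\Theta^{d+1}F.
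\end{equation}
Indeed, $\|f\|_j\leqslant C(R^{j+(d+1)/2}\|f\|_{L^2}+R^{j-k}\|f\|_k)$ for $R\geqslant1$ and $k>j$. It suffices to take $R=\Theta^{1+1/(j+d+1)}$ and $k$ large.

\subsection{The linearized problem}

\begin{lem}\label{lem:lin}
Let $\phi$ have frequency $\Theta$ and let $J=[a,b]$. Assume that $\nabla\chi\prec F$ on $J\times\T$. For $t\in\{a,b\}$, let $h_t\prec F$ be a function on $\Gamma_t$ with $\int h_t\,d\sigma_t=0$. Then there is $\psi\prec\Theta^{d+2}F$ on the space-time torus such that, for all smooth $\zeta$,
\begin{equation}\label{lin}
\int_J\int_{\Omega_t}\nabla(\psi+\chi)\cdot\nabla\zeta+\int_J\int_{\Gamma_t}D\psi\,D\zeta\,d\sigma_t=\Big[\int_{\Gamma_t}h_t\zeta\,d\sigma_t\Big]_a^b.
\end{equation}
Moreover $D\psi=h_t$ on $\Gamma_t$ for $t\in\{a,b\}$, and $\int_{\Gamma_t}D\psi\,d\sigma_t=0$ for all $t\in J$.
\end{lem}

\begin{proof}
We pull back to $O$ by $X_{t_*,t}\circ Z_{t_*}$, which turns $D$ into $\partial_t$. The problem becomes
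$$\int_J\int_OA\nabla(\psi+\chi)\cdot\nabla\zeta+\int_J\int_{\partial O}m\,\partial_t\psi\,\partial_t\zeta=\Big[\int_{\partial O}mh_t\zeta\Big]_a^b.$$
Here the matrix $A$ and the weight $m$ are uniformly positive, and $\|A\|_j+\|m\|_j\leqslant C_j\Theta^{(j-3)_+}$. Put
$$[\psi]_k:=\|\psi\|_{L^2(J,H^{k+1}(O))}+\|\partial_t\psi\|_{L^2(J,H^k(\partial O))}.$$

Consider the Hilbert space defined by $[\psi]_0<\infty$ and $\int_J\int_{\partial O}\psi=0$. The bilinear form is coercive on it: $\nabla\psi$ controls the difference between $\psi$ and its mean on $\partial O$, and the boundary term controls the time derivative of this mean. The remaining terms are continuous in $\zeta$ and vanish on constants. The Lax--Milgram theorem gives a solution with $[\psi]_0\leqslant CF$.

\smallskip
{\it Space derivatives.} Flatten $\partial O$ by charts independent of $t$, with cut-off functions $\vartheta$. For a tangential derivative $\partial^\alpha$ of order $k$, test with $(-1)^k\partial^\alpha(\vartheta^2\partial^\alpha\psi)$, using difference quotients as usual. The principal terms control $\vartheta\nabla\partial^\alpha\psi$ in $L^2(J\times O)$ and $\vartheta\partial_t\partial^\alpha\psi$ in $L^2(J\times\partial O)$. A commutator with $l\geqslant1$ derivatives on $A$ or $m$ has $L^2$ norm at most $C\Theta^l[\psi]_{k-l}$. The endpoint terms are handled by the embedding $H^1(J,L^2(\partial O))\subset\mathcal C(J,L^2(\partial O))$. Normal and interior derivatives are recovered, at each fixed time, from
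\begin{equation}\label{bulk}
\dive\big(A\nabla(\psi+\chi)\big)=0\quad\text{in }O.
\end{equation}
We obtain $[\psi]_k\leqslant C_k\big(F\Theta^k+\sum_{l=1}^k\Theta^l[\psi]_{k-l}\big)$, and hence $[\psi]_k\leqslant C_kF\Theta^k$. An integration by parts now gives
\begin{equation}\label{bdry}
\partial_t(m\,\partial_t\psi)=A\nabla(\psi+\chi)\cdot\nn\ \text{ on }J\times\partial O,\qquad\partial_t\psi=h_t\ \text{ on }\{a,b\}\times\partial O.
\end{equation}

\smallskip
{\it Time derivatives.} We claim that, for all $i\geqslant0$,
$$\|\partial_t^i\psi\|_{L^2(J,H^k(\partial O))}\leqslant CF\Theta^{i+k}\quad(k\geqslant0),\qquad\|\partial_t^i\psi\|_{L^2(J,H^k(O))}\leqslant CF\Theta^{i+k}\quad(k\geqslant1).$$
Both bounds are known for $i=0$, and the first is known for $i=1$. We argue by induction on $i$. For $i\geqslant2$, the first bound follows by differentiating \eqref{bdry} $i-2$ times. Indeed, the trace of $\nabla\partial_t^{i-2}\psi$ in $H^k(\partial O)$ is controlled by $\partial_t^{i-2}\psi$ in $H^{k+2}(O)$. The second bound follows from the first by differentiating \eqref{bulk} $i$ times and using the estimates for the Dirichlet problem, successively for $k=1,2,\dots$ In these computations each derivative on a coefficient costs at most a factor $\Theta$.

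By Sobolev's embedding, $\psi\prec\Theta^{d+2}F$. We return to the original variables and extend $\psi$ in space and in time. The last assertion follows by taking $\zeta=\zeta(t)$ in \eqref{lin}.
\end{proof}

\subsection{Improvement of the approximation}

We say that $\mathcal S(\phi,I,\Theta,\eps)$ holds if $\phi$ has frequency $\Theta$ and
$$E_\phi(I)\leqslant\eps^2,\qquad|\nabla\chi|\leqslant\eps\ \text{ on }I\times\T,\qquad q(t,\cdot)\leqslant\Theta^{-1}\ \text{ on }\supp\rho_t\ \text{ for all }t\in I.$$

\begin{prop}\label{prop:step}
There is $N_0\geqslant1$ such that, for every $N\geqslant N_0$ and $\kappa\in(0,1/4]$, the following holds for all $\Theta$ above a threshold depending on $N$ and $\kappa$. Set $\eps=\Theta^{-N}$ and $\delta=\Theta^{-1/8}$. Assume $\mathcal S(\phi,I,\Theta,\eps)$, with $\|\phi-\phi^*\|_{n_0}\leqslant\alpha_0/2$ and $|I|\geqslant\frac34|I^*|$. Then there is $\phi'$ such that
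$$\mathcal S(\phi',I_\delta,\Theta^{1+\kappa},\delta\eps)\ \text{ holds},\qquad\|\phi'-\phi\|_{n_0}\leqslant\sqrt\eps.$$
\end{prop}

\begin{proof}
Primes denote the objects attached to $\phi'$. The letter $n$ denotes exponents which depend only on $d$, and $\tO(F)$ denotes a quantity bounded by $C\Theta^nF$. The constants $C$ may depend on $N$ and $\kappa$. We take $N_0$ large in terms of $d$, $n_0$ and the finitely many exponents $n$ below, and then $\Theta$ large.

\smallskip
{\it Step 1: boundary data.} Choose $J=[a,b]$ with $I_\delta\subset J\subset I$ and $U_t(\rho_t)\leqslant\eps^2/\delta$ for $t\in\{a,b\}$. Let $r=C/\Theta$, where by \eqref{geom} the constant is chosen so that $q\leqslant2/\Theta$ implies $z<r$ for every potential in our neighbourhood. For $t\in\{a,b\}$, let $g_t$ be the function associated with $\rho_t$ and $r$ in Lemma \ref{lem:W}. Then
$$\|g_t\|_{L^2}^2\leqslant C\eps^2/\delta,\qquad\int g_t\,d\sigma_t=\tO(\eps^2).$$

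Fix $0\leqslant\vartheta\in\mathcal C_c^\infty(B_1)$, equal to $1$ on $B_{1/2}$, and define
$$K(x,y)=\frac{\vartheta((x-y)/r)}{\int_{\Gamma_t}\vartheta((x'-y)/r)\,d\sigma_t(x')},\qquad x,y\in\Gamma_t.$$
Let $h_t$ be the function $\int K(\cdot,y)g_t(y)\,d\sigma_t(y)$ minus its mean. This mean equals the mean of $g_t$. We have $h_t\prec\Theta^n\eps$ and $\|h_t\|_{L^2}\leqslant C\|g_t\|_{L^2}$. Since $K(x,y)\leqslant Cr|x-y|^{-d}$, the trace theorem gives
$$\iint K(x,y)|\zeta(x)-\zeta(y)|^2\,d\sigma_t\,d\sigma_t\leqslant Cr\|\zeta\|_{H^1(\T)}^2.$$
Consequently
\begin{equation}\label{gh}
\Big|\int_{\Gamma_t}\zeta(g_t-h_t)\,d\sigma_t\Big|\leqslant\Big(C\eps\sqrt{r/\delta}+\tO(\eps^2)\Big)\|\zeta\|_{H^1(\T)}.
\end{equation}

\smallskip
{\it Step 2: the new potential.} Poincar\'e's inequality and \eqref{interp} give $\chi\prec\Theta^n\eps$ on $J\times\T$. Let $\psi\prec\Theta^n\eps$ be given by Lemma \ref{lem:lin}. Let $\hat\psi$ be a smooth Fourier truncation of $\psi$ at degree $\Theta':=\Theta^{1+\kappa}$. Then $\hat\psi\prec\Theta^n\eps$ and, for $k$ large in terms of $N$ and $\kappa$,
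$$\|\hat\psi-\psi\|_2\leqslant C_k(\Theta')^{2-k}\,\Theta^{k+n}\eps\leqslant\eps^2.$$
Set $\phi'=\phi+\hat\psi$. We have $\|\hat\psi\|_{n_0}\leqslant C\Theta^{n_0+n}\eps\leqslant\sqrt\eps$, so $\phi'$ has frequency $\Theta'$.

Let $e=q-q'$, so that $\Omega'_t=\{q<e\}$. For $t\in J$ we have, in $\mathcal C^1(\T)$,
$$e=\partial_t\hat\psi+\nabla\phi\cdot\nabla\hat\psi+\tfrac12|\nabla\hat\psi|^2+c'-c=D\psi+(c'-c)+\tO(\eps^2).$$
Since $|\Omega'_t|=|\Omega_t|$, the function $e$ vanishes somewhere, and so $c'-c=\tO(\eps)$. Therefore $\Gamma'_t$ is the graph $z=e/|\nabla q|+\tO(\eps^2)$ over $\Gamma_t$. Equality of the volumes now gives $\int e\,d\sigma_t=\tO(\eps^2)$. As $\int D\psi\,d\sigma_t=0$, we find $c'-c=\tO(\eps^2)$. We conclude that $e=D\psi+\tO(\eps^2)$ in $\mathcal C^1(\T)$, and that for $t\in J$ and $f\in\mathcal C^1(\T)$,
\begin{equation}\label{expand}
\int_{\Omega'_t}f-\int_{\Omega_t}f=\int_{\Gamma_t}f\,D\psi\,d\sigma_t+\tO(\eps^2)\|f\|_1.
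\end{equation}

\smallskip
{\it Step 3: the support.} Apply Proposition \ref{prop:conf} to $\phi$ on $I$, with $\Theta^{-1}$ in place of $r$ and $s=\Theta^{-3}$. It gives $q\leqslant C\Theta^{-11/8}$ on $\supp\rho_t$ for $t\in I_\delta$. Since $e=\tO(\eps)$,
$$q'\leqslant\Theta^{-5/4}\leqslant1/\Theta'\qquad\text{on }\supp\rho_t,\quad t\in I_\delta.$$
For $t\in\{a,b\}$, the assumption on $q$ gives $q'\leqslant2/\Theta$ on $\supp\rho_t$.

\smallskip
{\it Step 4: the continuity equation.} Since $(\one_{\Omega_t},\nabla\phi-\nabla\chi)$ is a path,
$$\int_J\int_{\Omega_t}\nabla\chi\cdot\nabla\zeta=\int_J\int_{\Omega_t}(\partial_t\zeta+\nabla\phi\cdot\nabla\zeta)-\Big[\int_{\Omega_t}\zeta\Big]_a^b.$$
The same identity holds with primes. Subtracting and using \eqref{expand},
\begin{multline*}
\int_J\int_{\Omega'_t}\nabla\chi'\cdot\nabla\zeta=\int_J\int_{\Omega_t}\nabla(\chi+\psi)\cdot\nabla\zeta+\int_J\int_{\Gamma_t}D\psi\,D\zeta\,d\sigma_t\\
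-\Big[\int_{\Gamma_t}h_t\zeta\,d\sigma_t\Big]_a^b+\tO(\eps^2)\|\zeta\|_2,
\end{multline*}
with norms taken on $J\times\T$. By \eqref{lin}, only the last term remains.

Let $F=\max\{\eps^2,(\int_J\int_{\Omega_t'}|\nabla\chi'|^2)^{1/2}\}$. Poincar\'e's inequality and \eqref{interp}, at frequency $\Theta'\leqslant\Theta^2$, give $\|\chi'\|_2=\tO(F)$. Taking $\zeta=\chi'$, we get $F^2=\tO(\eps^2F)$. Hence $F=\tO(\eps^2)$, and
$$|\nabla\chi'|=\tO(\eps^2)\leqslant\delta\eps\qquad\text{on }J\times\T.$$

\smallskip
{\it Step 5: the excess.} Fix $t\in\{a,b\}$ and omit it. We have $\int q(\one_\Omega-\one_{\Omega'})\leqslant0$. Together with \eqref{column} and \eqref{expand}, this gives
\begin{align*}
U'(\rho)&\leqslant U(\rho)-\int e(\rho-\one_\Omega)+\int e(\one_{\Omega'}-\one_\Omega)\\
&=U(\rho)-\int_\Gamma hg\,d\sigma+\int_\Gamma h^2\,d\sigma+\tO(\eps^3)\leqslant C\eps^2/\delta.
\end{align*}
If $\|\zeta\|_{H^1(\T)}\leqslant1$ and $\zeta_r=\beta_r*\zeta$, the same two formulas give
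$$\int\zeta_r(\rho-\one_{\Omega'})=\int_\Gamma\zeta_r(g-h)\,d\sigma+\tO(\eps^2).$$
By \eqref{gh}, $\|\beta_r*(\rho-\one_{\Omega'})\|_{H^{-1}}^2\leqslant Cr\eps^2/\delta$. We now apply \eqref{West} to $\Omega'$. Its last term vanishes by Step 3 and the choice of $r$, so
$$W_2^2(\rho,\one_{\Omega'})\leqslant Cr\eps^2/\delta+\tO(\eps^{2+2/d})\leqslant C\Theta^{-1}\eps^2/\delta.$$
Finally, Lemma \ref{lem:cacc} for $\phi'$, with $\tau=\Theta^{-1/2}$, yields
$$E_{\phi'}(I_\delta)\leqslant E_{\phi'}(J)\leqslant C\Theta^{-1/2}\eps^2/\delta+\tO(\eps^4)\leqslant C\Theta^{-3/8}\eps^2\leqslant(\delta\eps)^2.\qedhere$$
\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We may assume $\delta_*\leqslant|I^*|/8$. We first choose the parameters, independently of the minimizer.

For $N\geqslant N_0$, let $\Theta_*(N)\geqslant2^{16N}$ be a threshold in Proposition \ref{prop:step} for both $\kappa=1/(8N)$ and $\kappa=1/(16N)$. With the first value, the new parameters $\eps'=\delta\eps$ and $\Theta'=\Theta^{1+\kappa}$ satisfy $\eps'=(\Theta')^{-N}$. With the second, they satisfy $\eps'=(\Theta')^{-N^+}$, where
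$$N^+=\frac{N+1/8}{1+1/(16N)}\geqslant N+\frac1{32}.$$
Start from $N_0$ and $\Theta_0\geqslant\Theta_*(N_0)$. At step $k$, use the second value if $\Theta_k\geqslant\Theta_*(N_k^+)$, and the first value otherwise. This defines $\Theta_k$, $N_k$ and $\eps_k=\Theta_k^{-N_k}$, with
$$\Theta_k\geqslant\Theta_*(N_k),\qquad\Theta_{k+1}\geqslant2\Theta_k.$$
Since $\Theta_k\to\infty$, the second value is used infinitely often, and so $N_k\to\infty$. We fix $\Theta_0$ so large that
$$\sum_k\Theta_k^{-1/8}\leqslant\delta_*/2,\qquad\sum_k\sqrt{\eps_k}\leqslant\alpha_0/2.$$

Now let $(\rho,v)$ be as in the theorem and take $\phi_0=\phi^*$. At the endpoints of $I^*$, the mass outside $\Omega_t^*$ is at most $C\lambda$, and hence $U_t(\rho_t)\leqslant C\lambda$. Lemmas \ref{lem:W} and \ref{lem:cacc} give $E_{\phi^*}(I^*)\leqslant C\lambda$. Apply Proposition \ref{prop:conf} with $r=C\lambda$, $s=(C\lambda)^{1/(8d+20)}$ and $\delta=\delta_*/2$. For $\lambda$ small, it follows that $\mathcal S(\phi_0,I^*_{\delta_*/2},\Theta_0,\eps_0)$ holds.

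We can thus apply Proposition \ref{prop:step} indefinitely. It produces potentials $\phi_k$ with $E_{\phi_k}(I^*_{\delta_*})\leqslant\eps_k^2$. By Bernstein's inequality,
$$\|\phi_{k+1}-\phi_k\|_j\leqslant C_j\Theta_{k+1}^j\sqrt{\eps_k}\leqslant C_j\Theta_k^{2j-N_k/2}.$$
This is summable for every $j$. Hence $\phi_k$ converges in $\mathcal C^\infty$ to some $\phi_\infty$, with $\|\phi_\infty-\phi^*\|_{n_0}\leqslant\alpha_0$ and with all derivatives bounded independently of the minimizer.

Let $c$, $q$ and $\Omega_t$ be attached to $\phi_\infty$. Since $U_t(\rho_t)=\int q\rho_t+\int q_-$, the excess passes to the limit, and $E_{\phi_\infty}(I^*_{\delta_*})=0$. Therefore $v=\nabla\phi_\infty$, $\rho$-a.e., and $\rho_t=\one_{\Omega_t}$ for a.e. $t\in I^*_{\delta_*}$. By continuity this holds for every such $t$. The continuity equation then says that $\phi_\infty$ is harmonic in $\Omega_t$ and that $\Gamma_t$ moves with normal velocity $\nabla\phi_\infty\cdot\nn$. Finally, $\phi=\phi_\infty+\int^tc$ and $p=-q$ satisfy \eqref{drop}.
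\end{proof}

\section{Large time horizons}\label{sec:long}

In this section $V$ satisfies \eqref{assV} and $(\rho,v)$ is a minimizer on $[0,T]$, $T\geqslant2$. The reference drop is the equilibrium, so that $\phi^*=0$ and $q=V$. We begin with a decay estimate for the excess.

\begin{prop}\label{prop:decay}
There is $C$, depending only on $V$, such that $E_0([t,T-t])\leqslant Ce^{-t/C}$ for $0\leqslant t\leqslant T/2$.
\end{prop}

\begin{proof}
Let $y(t)=E_0([t,T-t])$. We use Lemma \ref{lem:W}, Lemma \ref{lem:cacc} with $\tau=1$, and Remark \ref{rem:unif}. For $t\leqslant T/2-1$ they give
$$y(t)\leqslant C\big(U(\rho_t)+U(\rho_{T-t})\big).$$
The right-hand side is bounded by a constant, and also by $-Cy'(t)$ for a.e. $t$. This proves the estimate for $t\leqslant T/2-1$. It extends to $t\leqslant T/2$ because $y$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
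Let $\lambda$ be given by Theorem \ref{thm:flat} for the equilibrium on an interval of length $4$, with $\delta_*=1$. Choose $\lambda_1>0$ such that $\{V\leqslant\lambda_1\}$ lies within distance $\lambda$ of $\Omega^*$.

We apply Proposition \ref{prop:conf} on $I=I^*=[t_0-\delta-2,t_0+\delta+2]$, with $r=\max V$. With this choice, the assumption on the supports always holds. By Remark \ref{rem:unif}, $C_0$ does not depend on $\delta$. We first fix $\delta\geqslant3+\sqrt r$ such that $C_0r^{3/2}/\delta\leqslant\lambda_1/2$. We then fix $s\leqslant\min(1,s_0)$ such that $C(s/\delta+s^{2/3})\leqslant\lambda_1/2$.

By Proposition \ref{prop:decay}, there is $T_0\geqslant\delta+2$, depending only on $V$, such that $E_0(I)\leqslant s^{8d+20}$ whenever $t_0\in[T_0,T-T_0]$. For such $t_0$,
$$\supp\rho_t\subset\{V\leqslant\lambda_1\}\qquad\text{for }|t-t_0|\leqslant2.$$
By Theorem \ref{thm:flat}, the minimizer is a classical drop on $[t_0-1,t_0+1]$. All derivatives of $\eta$ and $v$ are bounded there by constants depending only on $V$.

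On the overlap of two such intervals, the two potentials have the same gradient in the connected set $\Omega_t$. They differ by a function of time, which is constant since both pressures vanish on $\Gamma_t$. The pieces therefore form a classical drop on $[T_0,T-T_0]$.

Finally, by \eqref{geom} and Proposition \ref{prop:decay},
$$\int_{t_0-1}^{t_0+1}\Big(\int_{\partial\Omega^*}\eta^2+\int_{\Omega_t}|v|^2\Big)dt\leqslant CE_0([t_0-1,t_0+1])\leqslant Ce^{-\min(t_0,T-t_0)/C}.$$
The interpolation inequality $\|f\|_j\leqslant C\|f\|_{L^2}^{1/2}\|f\|_{2j+d+2}^{1/2}$, combined with the uniform bounds on higher derivatives, gives \eqref{turnpike}.
\end{proof}

\end{document}
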